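\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\sl{\mathfrak{sl}}
\def\g{\mathfrak{g}}
\def\Q{\mathbb{Q}}
\newcommand{\la}{\lambda}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title[Three eigenvalues and the BMW algebra]{Three eigenvalues and the
Zariski closure of braids in the Birman-Wenzl-Murakami algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.} We give a short proof of Marin's theorem on the
Zariski closure of the braid group in the representations of the
Birman-Wenzl-Murakami algebra. It rests on the fact that an Artin generator
has three eigenvalues whose six ratios are distinct, and it uses no
associator, no branching rule and no classification of simple Lie algebras.
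For the commutator subgroup, the excluded parameters are explicit and do not
depend on the number of strands.

\section{Introduction}

Let $n \geq 2$, let $B_n$ be the braid group with Artin generators
$\sigma_1,\dots,\sigma_{n-1}$, and write $\Gamma'$ for the commutator subgroup
of a group $\Gamma$. We fix a field $K$ of characteristic $0$ and
$s,\alpha \in K^{\times}$ with $s^2 \neq 1$, and we put
$e_i = 1 - (\sigma_i - \sigma_i^{-1})/(s-s^{-1}) \in KB_n$. The
Birman-Wenzl-Murakami algebra $BMW_n(s,\alpha)$ is obtained from $KB_n$ by
imposing
$$
(\sigma_1 - s)(\sigma_1 + s^{-1})(\sigma_1 - \alpha^{-1}) = 0,
\qquad
e_2 \sigma_1^{\pm 1} e_2 = \alpha^{\pm 1} e_2,
$$
the last two relations being omitted for $n=2$.\footnote{This is the convention
of \cite{WENZL}. In \cite{MARIN} the third factor is printed as
$\sigma_1+\alpha^{-1}$. That sign is a misprint: with it, computing $e_2e_1e_2$
in two ways gives $(\alpha^2-1)e_2=0$. In any case the hypotheses of theorem
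\ref{maintheo} are invariant under $\alpha \mapsto \pm\alpha^{\pm1}$.}
Adding the relation $(\sigma_1-s)(\sigma_1+s^{-1})=0$ gives the Hecke algebra
$H_n(s)$.

The Zariski closure of the braid group in the representations of
$BMW_n(s,\alpha)$ was found by Marin \cite[theorem 1.1]{MARIN}, following his
work on the Hecke algebra \cite{LIETRANSP} and on the Krammer representation
\cite{KRAMMINF}. He uses a Drinfeld associator to pass to a Lie subalgebra of
the Brauer algebra. He then decomposes this Lie algebra by induction on $n$,
using those two papers, the branching rule, dimension estimates, and
recognition criteria for irreducible Lie algebras of large rank. Our purpose is
to give an elementary proof of his theorem, in the following form.

\begin{theo} \label{maintheo}
Assume that
\begin{equation} \label{hyp}
s \mbox{ is not a root of unity}, \qquad \alpha^4 \neq 1, \qquad
\alpha^2 \notin \{ s^{2}, s^{-2}, s^{6}, s^{-6} \}.
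\end{equation}
Let $R_0$ be a representation of $B_n$, possibly zero, that factors through
$H_n(s)$, and let $G_0$ be the Zariski closure of $R_0(B_n')$. Let
$R_i : B_n \to \GL_{N_i}(K)$, $1 \leq i \leq k$, be pairwise non-isomorphic
irreducible representations that factor through $BMW_n(s,\alpha)$ but not
through $H_n(s)$, and let $R = R_0 \oplus \dots \oplus R_k$.
\begin{enumerate}
\item[(i)] The Zariski closure of $R(B_n')$ is
$G_0 \times \SL_{N_1}(K) \times \dots \times \SL_{N_k}(K)$.
\item[(ii)] If $s,\alpha$ are algebraically independent over $\Q$, or if
$\alpha = \pm s^m$ for an integer $m$ with $m^2 \geq (2n-1)!!$, then
$R_i(B_n)$ is Zariski-dense in $\GL_{N_i}(K)$ for every $i \geq 1$.
\end{enumerate}
\end{theo}

Condition \eqref{hyp} holds when $s,\alpha$ are algebraically independent. It
also holds when $s$ is not a root of unity and $\alpha = \pm s^m$ with
$m \notin \{0,\pm1,\pm3\}$. So theorem \ref{maintheo} contains all of
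\cite[theorem 1.1]{MARIN}, including its last assertion, where $s$ is
transcendental and $\alpha = s^m$. We deduce it from a statement in which braids
play no role. All representations are finite-dimensional.

\begin{theo} \label{theothree}
Let $\Gamma$ be a group generated by the conjugates of an element $\sigma$. Let
$\la_0,\la_1,\la_2 \in K^{\times}$ be such that the six ratios $\la_a/\la_b$,
$a \neq b$, are pairwise distinct and are not all roots of unity. Let
$R_i : \Gamma \to \GL(V_i)$, $0 \leq i \leq k$, be representations such that
\begin{itemize}
\item $(R_0(\sigma)-\la_1)(R_0(\sigma)-\la_2) = 0$;
\item $R_1,\dots,R_k$ are absolutely irreducible and pairwise non-isomorphic;
\item for $i \geq 1$, the minimal polynomial of $R_i(\sigma)$ is
$(X-\la_0)(X-\la_1)(X-\la_2)$.
\end{itemize}
Then, for $R = R_0 \oplus \dots \oplus R_k$, the Zariski closure of
$R(\Gamma')$ is $G_0 \times \SL(V_1) \times \dots \times \SL(V_k)$, where $G_0$
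is the Zariski closure of $R_0(\Gamma')$.
\end{theo}

The closest earlier result is due to Larsen, Rowell and Wang
\cite[theorem 3.3]{LRW}. They list the irreducible compact groups, infinite
modulo center, that are generated by a conjugacy class with three eigenvalues
satisfying a non-degeneracy condition. They deduce that eigenvalues not in
geometric progression force the standard representation in type $A$ or its
dual, and they apply this to unitary BMW representations. For a single
representation, theorem \ref{theothree} is essentially this consequence of their
list. Their proof goes through all the root systems. What we add is a direct
proof, which also treats all the summands at once.

The idea is to replace $\sigma$ by an element $h$ with the same eigenspaces and
with eigenvalues $0,1,3$. The conjugates of $h$ generate a Lie algebra $L$ that
normalizes the Lie algebra of the Zariski closure. Since there are three
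eigenspaces, enough associative products in $L$ are brackets to force
$L \supset \sl(V_i)$.

Several ingredients are borrowed. The passage from $\sigma$ to $h$ (lemma
\ref{lemlog}) is a form of Gabber's `torus trick' \cite[theorem 1.0]{KATZ}. When
the eigenvalues are simple, distinct differences isolate matrix units one at a
time; see \cite[lemma 4.1]{HK} for a recent use of this. Three orthogonal
idempotents are a classical means of recovering products from brackets
\cite{MARTINDALE}, and the same device underlies the study of plain
representations \cite{BZ}. Deducing density from the adjoint action is
standard, and is how Kuperberg \cite{KUP} treats the Jones representations.

\section{Spectrum of the Artin generator}

We quote a single structural fact: over any field, $BMW_n(s,\alpha)$ is a
cellular algebra of dimension $(2n-1)!!$ \cite{XI}, so that its irreducible
representations are absolutely irreducible \cite[theorem 3.4]{GL}. The rest of
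what we need comes from the defining relations.

\begin{lemma} \label{lemsp}
Assume \eqref{hyp}, and let $(\la_0,\la_1,\la_2) = (\alpha^{-1},s,-s^{-1})$.
\begin{enumerate}
\item[(i)] The six ratios $\la_a/\la_b$, $a \neq b$, are pairwise distinct and
are not all roots of unity.
\item[(ii)] If $n \geq 3$ and $R$ is a representation of $BMW_n(s,\alpha)$ that
does not factor through $H_n(s)$, then the minimal polynomial of $R(\sigma_1)$
is $(X-\la_0)(X-\la_1)(X-\la_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two ratios can coincide only if $\la_a^2 = \la_b^2$ or
$\la_a^2 = \la_b\la_c$ for some ordering $(a,b,c)$ of $0,1,2$. The equations of
the first kind are $s^4=1$ and $\alpha^2 = s^{\pm2}$. Those of the second kind
are $\alpha^2=-1$, $\alpha=-s^{-3}$ and $\alpha = s^3$. All are excluded by
\eqref{hyp}, and $\la_1/\la_2 = -s^2$ is not a root of unity.

(ii) The factor $X - \la_0$ occurs because $R$ does not factor through $H_n(s)$.
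From $(\sigma_2-s)(\sigma_2+s^{-1}) = -(s-s^{-1})\sigma_2e_2$ and the conjugacy
of $\sigma_1$ and $\sigma_2$ we get $R(e_2) \neq 0$ and
$\sigma_2e_2=\alpha^{-1}e_2$. Hence $e_2^2 = \delta e_2$ with
$\delta = 1 + (\alpha-\alpha^{-1})/(s-s^{-1})$. Suppose that one of
$s,-s^{-1}$ is not an eigenvalue of $R(\sigma_1)$, and call the other one $\la$.
Then $R$ annihilates
$$
\sigma_1^{-1}(\sigma_1-\la)(\sigma_1-\alpha^{-1})
= \sigma_1 - (\la+\alpha^{-1}) + \la\alpha^{-1}\sigma_1^{-1}.
$$
Multiplying on both sides by $e_2$ and using $s-s^{-1} = \la-\la^{-1}$, we get
$$
0 = \alpha - (\la+\alpha^{-1})\delta + \la\alpha^{-2}
= - \frac{(\alpha^2-1)(\alpha+\la^3)}{\alpha^2(\la^2-1)},
$$
which contradicts \eqref{hyp}.
\end{proof}

\section{The Lie algebra of a conjugacy class} \label{seclie}

In this section $\Gamma \subset \GL(V)$ is generated by the conjugates of an
element $\sigma$ with $(\sigma-\la_0)(\sigma-\la_1)(\sigma-\la_2)=0$, where the
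six ratios $\la_a/\la_b$, $a \neq b$, are pairwise distinct. None of these ratios
is $1$, as it would then equal its inverse. So $\sigma$ is diagonalizable.

Let $A \subset \End(V)$ be the algebra spanned by $\Gamma$, and let
$p_0,p_1,p_2 \in A$ be the spectral projections of $\sigma$, so that
$\sigma = \la_0p_0+\la_1p_1+\la_2p_2$. We have
\begin{equation} \label{peirce}
A = D \oplus \bigoplus_{a \neq b} p_aAp_b, \qquad \mbox{where }
D = p_0Ap_0 \oplus p_1Ap_1 \oplus p_2Ap_2 .
\end{equation}
We put $(h_0,h_1,h_2) = (0,1,3)$ and $h = h_0p_0+h_1p_1+h_2p_2$. Let $L$ be the
Lie subalgebra of $A$ generated by the $ghg^{-1}$, $g \in \Gamma$, and let
$L_{ab} = L \cap p_aAp_b$ for $a \neq b$.

\begin{lemma} \label{lemlog}
A subspace $W \subset A$ is stable under conjugation by $\Gamma$ if and only if
$[L,W] \subset W$. Such a subspace is the sum of its intersections with the
seven summands of \eqref{peirce}.
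\end{lemma}

\begin{proof}
The operator $x \mapsto \sigma x \sigma^{-1}$ acts by $1$ on $D$ and by
$\la_a/\la_b$ on $p_aAp_b$. The operator $x \mapsto [h,x]$ acts by $0$ on $D$
and by $h_a-h_b$ on $p_aAp_b$. In both cases the seven scalars are distinct. So
the two operators have the same invariant subspaces, namely those that split
along \eqref{peirce}. Conjugating by $g \in \Gamma$, we see that $W$ is
normalized by $g\sigma g^{-1}$ if and only if $[ghg^{-1},W] \subset W$. The
elements $g\sigma g^{-1}$ generate $\Gamma$ and the elements $ghg^{-1}$ generate
$L$, whence the lemma.
\end{proof}

\begin{lemma} \label{lemgen}
The associative algebra $A$ is generated by the $p_a$ and the $L_{ab}$.
\end{lemma}

\begin{proof}
Let $C$ be the subalgebra that they generate. By lemma \ref{lemlog}, $L$ is the
sum of $L \cap D$ and the $L_{ab}$. If $x \in L \cap D$, the derivation
$[x,\cdot\,]$ kills each $p_a$ and preserves each $L_{ab}$, so it preserves $C$.
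If $x \in L_{ab}$ it preserves $C$ because $x \in C$. Thus $[L,C] \subset C$,
and by lemma \ref{lemlog} the algebra $C$ is stable under conjugation by
$\Gamma$. As it contains $\sigma^{\pm1}$, it contains $\Gamma$.
\end{proof}

\begin{prop} \label{propwords}
If $\{a,b,c\} = \{0,1,2\}$, then $p_aAp_cAp_b \subset L$.
\end{prop}

\begin{proof}
By lemma \ref{lemgen}, the space $p_aAp_cAp_b$ is spanned by products
$x_1 \cdots x_r$ with $x_t \in L_{a_{t-1}a_t}$, where $a_0a_1\dots a_r$ is a
word in $0,1,2$ that begins with $a$, ends with $b$, contains $c$, and has no
two consecutive letters equal. We show by induction on $r \geq 2$ that every
such product lies in $L$.

If $0<t<r$ and $a_{t-1} \neq a_{t+1}$, then $x_{t+1}x_t=0$, so that
$$
x_tx_{t+1} = [x_t,x_{t+1}] \in L_{a_{t-1}a_{t+1}} .
$$
In other words, an interior letter whose two neighbours differ can be deleted
from the word without changing the product. This settles the case $r=2$, where
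the word is $acb$. For $r \geq 3$ it is enough to find a deletion that leaves at
least one $c$.

If $c$ occurs more than once, any deletion will do. One is possible, since
otherwise the word would alternate between two letters. If $c$ occurs exactly
once, then one of its neighbours is interior, because $r \geq 3$. This neighbour
stands between $c$ and a letter other than $c$, so it can be deleted.
\end{proof}

\section{Proof of theorem \ref{theothree}}

We may assume that $K$ is algebraically closed. Indeed, the hypotheses are
preserved by extension of scalars, and the closure of a subset of $\GL_N(K)$
consists of the $K$-points of its closure in $\GL_N(\overline{K})$. We apply
\S \ref{seclie} to $R(\Gamma)$, acting on $V = V_0 \oplus \dots \oplus V_k$. The
elements of $A$ are block-diagonal, and we regard $\End(V_i)$ as a subspace of
$\End(V)$ by extending endomorphisms by zero.

We first show that $\sl(V_i) \subset L$ for $i \geq 1$. By the Jacobson density
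theorem, $A$ maps onto $\prod_{i \geq 1}\End(V_i)$. The image of the ideal
$Ap_0A$ is an ideal that is nonzero in each simple factor, so it is the whole
product. Since $p_0$ vanishes on $V_0$, this gives $\End(V_i) \subset A$ for
$i \geq 1$. Now choose a basis of $V_i$ made of eigenvectors of $\sigma$, and let
$E_{uv}$ be the matrix units, indexed by pairs of basis vectors. If $u,v$ have
different eigenvalues $\la_a,\la_b$, there is a basis vector $w$ with the third
eigenvalue $\la_c$, and
$$
E_{uv} = E_{uw}E_{wv} \in p_aAp_cAp_b \subset L
$$
by proposition \ref{propwords}. If $u \neq v$ have the same eigenvalue, we take
$w$ with another eigenvalue and get $E_{uv} = [E_{uw},E_{wv}] \in L$. The
$E_{uv}$ with $u \neq v$ generate $\sl(V_i)$, so $\sl(V_i) \subset L$.

Let $G$ be the Zariski closure of $R(\Gamma)$, with identity component
$G^{\circ}$ and Lie algebra $\g$. Recall that, in characteristic $0$, a closed
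connected subgroup of $\GL(V)$ lies in a given closed subgroup as soon as its Lie
algebra lies in the Lie algebra of that subgroup \cite[\S 13.1]{HUM}. As $G$ is
contained in the linear space $A$, so is $\g$. Moreover $\g$ is stable under
conjugation by $R(\Gamma)$. Lemma \ref{lemlog} then gives $[L,\g] \subset \g$,
hence
$$
[\sl(V_i),\g] \subset \g \cap \sl(V_i) \qquad (i \geq 1).
$$
In particular $\g \cap \sl(V_i)$ is an ideal of the simple Lie algebra
$\sl(V_i)$. If it were zero, $\g$ would act on $V_i$ by scalars, and so would
$G^{\circ}$. But $G^{\circ}$ contains a positive power of $R(\sigma)$, so all the
$\la_a/\la_b$ would be roots of unity, contrary to the assumption. Therefore
$\sl(V_i) \subset \g$ for all $i \geq 1$, and $G$ contains
$S = \SL(V_1) \times \dots \times \SL(V_k)$.

Finally, let $H$ be the Zariski closure of $R(\Gamma')$. By density it contains
the commutators of elements of $G$, so it contains $S' = S$. Clearly
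$H \subset G_0 \times S$. Thus $H = H_0 \times S$ for a closed subgroup $H_0$ of
$G_0$ that contains $R_0(\Gamma')$, and $H_0 = G_0$. \qed

\section{Proof of theorem \ref{maintheo}}

For $n=2$ the group $B_2'$ is trivial and the only possible $R_i$ with $i \geq 1$
is the character $\sigma_1 \mapsto \alpha^{-1}$, so (i) is clear. For
$n \geq 3$, the group $B_n$ is generated by conjugates of $\sigma_1$, and
$R_1,\dots,R_k$ are absolutely irreducible by \S 2. By lemma \ref{lemsp},
theorem \ref{theothree} applies with $\sigma = \sigma_1$ and
$(\la_0,\la_1,\la_2) = (\alpha^{-1},s,-s^{-1})$. This proves (i).

For (ii) we may again assume that $K$ is algebraically closed. By (i), the
closure of $R_i(B_n)$ contains $\SL_{N_i}(K)$. It is therefore all of
$\GL_{N_i}(K)$ provided that $\det R_i(\sigma_1)$ is not a root of unity. Let
$v \geq 1$ be the multiplicity of the eigenvalue $\alpha^{-1}$ of
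$R_i(\sigma_1)$. Then
$$
\det R_i(\sigma_1) = \pm s^u\alpha^{-v} \qquad \mbox{with } |u| \leq N_i - v < N_i .
$$
If $s,\alpha$ are algebraically independent, this is not a root of unity. If
$\alpha = \pm s^m$ with $m^2 \geq (2n-1)!!$, then $|m| \geq N_i$, because
$N_i^2 \leq \dim BMW_n(s,\alpha) = (2n-1)!!$. Hence $u - mv \neq 0$, and
$\det R_i(\sigma_1) = \pm s^{u-mv}$ is not a root of unity either. \qed

\end{document}
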